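\documentclass[envcountsame]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\title{Self-Adjusting Binary Search Trees:\\ A Short Proof of the Access Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A self-adjusting binary search tree (BST) answers an access by rebuilding the search path into a tree rooted at the accessed key. Chalermsook, Goswami, Kozma, Mehlhorn and Saranurak~\cite{tick} showed that two conditions on the shape of this rearrangement imply the \emph{access lemma} of Sleator and Tarjan. Their proof estimates the potential on three kinds of node sets and passes through an intermediate tree. We give a self-contained proof that uses one partition of the search path, the AM--GM inequality, and a count. The proof
\begin{compactenum}[(i)]
\item handles leaves and side alternations in the same step,
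\item needs no rescaling of the sum-of-logs potential, and
\item gives an explicit inequality for every rearrangement, from which an amortized bound of $O(\log n\log\log n/\log\log\log n)$ for path-balance follows in a few lines.
\end{compactenum}
\end{abstract}

\section{Introduction}

Binary search trees can adapt to a sequence of queries by changing shape after each one. Let $T$ be a BST on $[n]$, let $s$ be the accessed key, and let $P$ be its search path. A \emph{minimally self-adjusting} algorithm replaces $P$ by a BST $A$ with the same nodes and with root $s$, the \emph{after-tree}. The subtrees hanging off $P$ are reattached in key order, which gives the new tree $T'$. The access costs $|P|$, the number of nodes of $P$.

Give each key $a$ a weight $w(a)>0$, write $w(S)$ for the total weight of a set $S$, and let $W=w([n])$. Let $T(a)$ be the set of keys in the subtree of $a$. The sum-of-logs potential of Sleator and Tarjan~\cite{ST85} is $\Phi_T=\sum_{a\in[n]}\log w(T(a))$, with logarithms to base~$2$. An algorithm satisfies the \emph{access lemma} if, for all weights and all accesses,
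\begin{equation}\label{eq:access}
|P|\;\le\;\Phi_T-\Phi_{T'}+O\Big(1+\log\frac{W}{w(s)}\Big).
\end{equation}
Static optimality and the static finger and working set bounds are among its consequences~\cite{ST85}.

Three parameters of an access will matter.
\begin{compactitem}
\item $b$ is the number of leaves of $A$.
\item $z$ is the number of \emph{side alternations}, that is, edges of $P$ that join a key smaller than $s$ to a key larger than $s$.
\item $k$ is the least integer such that the path in $A$ from $s$ to any larger key has at most $k$ right-going edges, and the path to any smaller key has at most $k$ left-going edges.
\end{compactitem}

\begin{theorem}[Chalermsook et al.~{\cite[Theorem 1]{tick}}]\label{thm:main}
A minimally self-adjusting BST algorithm satisfies the access lemma if its accesses have (i) $b=\Omega(|P|-z)$ and (ii) $k=O(1)$.
\end{theorem}

The theorem covers splay trees, the generalizations of Subramanian~\cite{Sub96} and of Georgakopoulos and McClurkin~\cite{GM04} when they bring $s$ to the root, and strict depth-halving; see~\cite{tick}, and also Kozma's thesis~\cite{Kozma16}. The proof in~\cite{tick} has three separate estimates. \emph{Subtree-disjoint} sets are treated by sorting nodes into weight scales and then into heavy and light ones, following Fox~\cite{Fox11}. \emph{Monotone} sets are treated by telescoping, and \emph{zigzag} sets by an analysis of rotate-to-root. The estimates are then combined through an intermediate tree.

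We compare $T$ with $T'$ directly and obtain Theorem~\ref{thm:main} from the following inequality, which assumes neither (i) nor (ii).

\begin{theorem}\label{thm:ineq}
For every access and every integer $\lambda\ge1$,
\[
z+(\log\lambda-2)\,b\;\le\;\Phi_T-\Phi_{T'}+(4k+\lambda)\log\frac{W}{w(s)}+\lambda\log\lambda .
\]
\end{theorem}

The idea is as follows. Suppose that $r$ nodes end up with disjoint subtrees inside a set $J$. By AM--GM, their total potential is at least $r\log r$ less than if each had all of $J$ as its subtree. The two ends of a side alternation form such a group, and so do any $\lambda$ leaves. We divide $P$ into groups and take for $J$ the smallest old subtree on the path that holds all new subtrees of the group. Raising the old subtrees to these sets costs little, because only $4k+\lambda$ nodes are raised past any one edge of $P$.

For $\lambda=8$, Theorem~\ref{thm:ineq} bounds $z+b$. This is the quantity bounded in~\cite{tick}, and it gives~\eqref{eq:access} once the potential is multiplied by a constant depending on~(i). A larger $\lambda$ gives~\eqref{eq:access} exactly as written.

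Several ingredients have precedents. AM--GM for two disjoint subtrees is the key step of Sleator and Tarjan~\cite{ST85}, and branching as a source of potential is central to~\cite{Sub96,GM04}. Chalermsook et al.~\cite[Appendix E]{landscape} analyze Greedy by comparing two disjoint new neighborhoods with an old one that contains both. Lemma~\ref{lem:escape} below is a counting counterpart of the monotone sets of~\cite{tick}, and the device of keeping every second alternation also comes from that paper. Our contribution is the single partition, with groups of $\lambda$ leaves, and the count in Lemma~\ref{lem:loss}. The proof relies on no result of these papers.

We count the nodes that leave an old subtree in \S\,\ref{sec:escape}. In \S\,\ref{sec:groups} we form the groups, prove both theorems, and apply Theorem~\ref{thm:ineq} to path-balance. In \S\,\ref{sec:tight} we show that the coefficient of $|P|$ in~\eqref{eq:access} is best possible.

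\paragraph{Notation:} The nodes of $P$, from the bottom up, are $s=a_0,a_1,\dots,a_m$, and $I_j=T(a_j)$. Thus $I_0\subsetneq I_1\subsetneq\dots\subsetneq I_m=[n]$, and $a_i\in I_j$ exactly when $i\le j$. Every subtree of a BST is an interval of keys. The word \emph{leaf} always refers to $A$.

\section{Escaping Nodes}\label{sec:escape}

A node $a\in P\cap I_j$ \emph{escapes} $I_j$ if $T'(a)\not\subseteq I_j$. The parameter $k$ enters the proof only through the next lemma.

\begin{lemma}\label{lem:escape}
At most $2k$ nodes escape $I_j$, and none of them is a leaf.
\end{lemma}
\begin{proof}
Write $I_j$ as an open interval $(x,y)$, so that $x<s<y$. Each of $x,y$ is either an ancestor of $a_j$ in $T$, and hence a node of $P$, or lies outside $[n]$. If $a$ escapes, then the interval $T'(a)$ contains $x$ or $y$. If it contains $y$, then, as $a<y$, the path in $A$ from $s$ to $y$ takes a right-going edge out of $a$. So $a$ is not a leaf, and there are at most $k$ such nodes. The case of $x$ is symmetric. \qed
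\end{proof}

\section{Disjoint Groups}\label{sec:groups}

Fix $\lambda$ and partition the nodes of $P$ into \emph{groups} of three types.
\begin{compactitem}
\item \emph{Bundles.} List the leaves in their order along $P$, and cut the list into runs of $\lambda$ consecutive entries, with fewer than $\lambda$ left over. Each run is a group.
\item \emph{Pairs.} At least $z-2b$ side alternations have no leaf as an endpoint. List these in their order along $P$ and keep the first, third, fifth, and so on. The edges kept share no node, and there are at least $(z-2b)/2$ of them. The two ends of each form a group.
\item \emph{Singletons.} Every other node of $P$ is a group by itself.
\end{compactitem}

For a node $a$ in group $X$, let $J(a)=J(X)$ be the smallest $I_j$ that contains $T'(a')$ for all $a'\in X$. It contains $a$, so it also contains $T(a)$. Nodes outside $P$ keep their subtrees, and therefore
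\begin{equation}\label{eq:split}
\Phi_T-\Phi_{T'}\;=\;
\underbrace{\sum_{a\in P}\log\frac{w(J(a))}{w(T'(a))}}_{\text{gain}}
\;-\;
\underbrace{\sum_{a\in P}\log\frac{w(J(a))}{w(T(a))}}_{\text{loss}} .
\end{equation}

\begin{lemma}\label{lem:gain}
The gain is at least $(z-2b)+(b-\lambda)\log\lambda$.
\end{lemma}
\begin{proof}
The nodes of a group $X$ have disjoint subtrees in $T'$: no leaf is an ancestor of another, and the nodes of a pair lie on opposite sides of the root $s$. These subtrees lie in $J(X)$, so AM--GM gives
\[
\prod_{a\in X}w(T'(a))\le\Big(\frac{w(J(X))}{|X|}\Big)^{|X|}.
\]
Hence $X$ contributes at least $|X|\log|X|$ to the gain. This is $2$ for a pair, $\lambda\log\lambda$ for a bundle, and $0$ for a singleton. There are at least $(z-2b)/2$ pairs and at least $(b-\lambda)/\lambda$ bundles. \qed
\end{proof}

\begin{lemma}\label{lem:loss}
The loss is at most $(4k+\lambda)\log\frac{W}{w(s)}$.
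\end{lemma}
\begin{proof}
The numbers $\delta_j=\log\big(w(I_{j+1})/w(I_j)\big)$, for $0\le j<m$, are positive and sum to at most $\log(W/w(s))$. The term of $a$ in the loss is the sum of the $\delta_j$ with $T(a)\subseteq I_j\subsetneq J(a)$. It suffices to show that, for each $j$, this holds for at most $4k+\lambda$ nodes $a$.

Such a node lies in $I_j$, and its group has a member $a'$ with $T'(a')\not\subseteq I_j$. If $a'\notin I_j$, the group has nodes on both sides of the edge $a_ja_{j+1}$. The groups were formed in path order, so this is true of at most one bundle and one pair, which have at most $(\lambda-1)+1$ nodes in $I_j$. If $a'\in I_j$, then $a'$ escapes $I_j$. By Lemma~\ref{lem:escape}, at most $2k$ groups have an escaping member and none is a bundle, so they have at most $4k$ nodes. \qed
\end{proof}

Substituting the two lemmas into~\eqref{eq:split} proves Theorem~\ref{thm:ineq}. It remains to choose $\lambda$.

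\begin{theorem}[Theorem~\ref{thm:main} with explicit constants]\label{thm:explicit}
If $|P|-z\le cb$ for a positive integer $c$, then
\[
|P|\;\le\;\Phi_T-\Phi_{T'}+(4k+2^{c+2})\log\frac{W}{w(s)}+(c+2)\,2^{c+2}.
\]
\end{theorem}
\begin{proof}
For $\lambda=2^{c+2}$, the left side of Theorem~\ref{thm:ineq} is $z+cb\ge|P|$. \qed
\end{proof}

Conditions (i) and (ii) say that $c$ and $k$ are bounded by constants, so the proof of Theorem~\ref{thm:main} is complete.

\paragraph{Path-Balance:} Theorem~\ref{thm:ineq} is also useful when $k$ is unbounded. Consider the version of path-balance that puts $s$ at the root and balances each side, so that at every other node of $A$ the two subtrees of $A$ below it differ in size by at most one.

\begin{corollary}
Over at least $n$ accesses, the average cost $C$ of path-balance is $O(\log n\log\log n/\log\log\log n)$.
\end{corollary}
\begin{proof}
We have $k\le1+\log|P|$. In $A$ there are $b-1$ nodes with two children, and a non-root node with one child is the parent of a leaf. Hence $|P|\le3b$. Take unit weights, so that $0\le\Phi_T\le n\log n$. Averaging Theorem~\ref{thm:ineq} over the accesses and using the concavity of the logarithm, we get, for $\lambda\ge8$,
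\[
(\log\lambda-2)\,C/3\;\le\;(5+4\log C+\lambda)\log n+\lambda\log\lambda .
\]
Since $C\le n$, the choice $\lambda=8$ gives $C=O(\log^2n)$, so $\log C=O(\log\log n)$. For large $n$, the choice $\lambda=\lceil\log\log n\rceil$ now gives the claim. \qed
\end{proof}

The estimates of~\cite{tick} give $O(\log n\log\log n)$ here, and the corollary has the same order as the bound of Balasubramanian and Raman~\cite{BR95}. Dorfman et al.~\cite{DKKPZ18} obtain a stronger bound by a longer analysis with a different potential.

\section{Optimality of the Coefficient}\label{sec:tight}

\begin{proposition}
For no $\varepsilon>0$ do conditions (i) and (ii) imply~\eqref{eq:access} with $(1+\varepsilon)|P|$ in place of $|P|$.
\end{proposition}
\begin{proof}
Let $n=2q+1$, take unit weights, and let $T$ be the path $n,1,n-1,2,\dots$, which ends in $s=q+1$. Let $A$ have root $s$, with the path $1,2,\dots,q$ on its left and the path $n,n-1,\dots,q+2$ on its right. Then $k=1$ and $b=|P|-z=2$, so both conditions hold. However,
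\[
\Phi_T-\Phi_{T'}=\log\frac{n!}{n\,(q!)^2}=\log\binom{2q}{q}<|P|,
\]
while $\log(W/w(s))=\log n=o(|P|)$. \qed
\end{proof}

\paragraph{Open Questions:} The AM--GM step applies to any nodes with disjoint subtrees in $T'$, and we have used only leaves and side alternations. Do other groups lead to a useful sufficient condition that is weaker than~(i)?

\end{document}
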